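# Isoparametric submanifolds of quaternionic projective spaces and compact symmetric spaces: from local to global

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every connected isoparametric submanifold of a simply connected symmetric space of compact type, however small, is an open part of a leaf of a unique global polar foliation. We also determine the possible sections in the irreducible case, with no assumption on mean curvature. For $\mathbb HP^n$ this answers a question of Domínguez-Vázquez and Gorodski, and it strengthens their classification of global polar foliations to a classification of local isoparametric submanifolds. The same follows for the Cayley plane.

## 1. Introduction

A *polar foliation* is a singular Riemannian foliation such that through each point passes a complete totally geodesic submanifold meeting all leaves, always orthogonally.

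The corresponding local notion is due to Heintze, Liu and Olmos [HLO]. A smooth immersed submanifold $M\subset N$ *has sections* if each normal space $\nu_pM$ is the tangent space of a totally geodesic submanifold. It is *isoparametric* if it has sections and flat normal bundle, and if locally its parallel submanifolds have constant mean curvature in radial directions. No completeness is assumed.

### Known results

*Global foliations.* Domínguez-Vázquez and Gorodski [DG] classified the irreducible polar foliations of codimension $q$ on $\mathbb HP^n$ for $(n,q)\ne(7,1)$, and reduced the reducible case to the irreducible one. Domínguez-Vázquez and Kollross [DK] settled the remaining case. Domínguez-Vázquez, Mendes and Radeschi [DMR] classified the polar foliations of $\mathbb OP^2$. On simply connected irreducible compact symmetric spaces of higher rank, polar foliations with leaves of positive dimension have flat sections. This is due to Lytchak [Ly] for $q\ge3$ and to Wiesendorf [Wie] for $q=2$. All these results start from a foliation of the whole space.

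*Extension of submanifolds.* Isoparametric submanifolds extend to global foliations in spheres, by Münzner [Mü] and Terng [Te], and in $\mathbb CP^n$, by Domínguez-Vázquez [D]. Hypersurfaces of $\mathbb HP^n$ reduce to the spherical case through the Hopf map. In general simply connected compact symmetric spaces, the extension is known for *compact* submanifolds with *flat* sections [TT, HLO].

Whether isoparametric submanifolds of $\mathbb HP^n$ extend to global foliations is posed as an open question in [DG, Remark 2.3]. The difficulty identified there is to show that the sections are totally real. To my knowledge the question has remained open.

### New results

**Theorem A.** *Let $N$ be a simply connected symmetric space of compact type. Every connected isoparametric submanifold of $N$ is an open part of a regular leaf of a unique polar foliation of $N$. This leaf is compact, embedded and real analytic.*

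The mean curvature condition cannot be dropped here, since every hypersurface has flat normal bundle and sections. The next theorem does not need it.

**Theorem B.** *Let $N$ be an irreducible simply connected symmetric space of compact type. Let $M\subset N$ be a connected submanifold of positive dimension and codimension $q\geq2$, with flat normal bundle and with sections.*

1. *If $N$ has rank at least two, the sections are flat.*
2. *If $N$ is $\mathbb CP^n$ or $\mathbb HP^n$ with $n\ge2$, or $\mathbb OP^2$, the sections are open parts of totally real, totally geodesic subspaces $\mathbb RP^q$.*

Part 1 is a local form of the theorems of Lytchak and Wiesendorf, and implies both.

Call an isoparametric submanifold of $\mathbb HP^n$ *irreducible* if no proper quaternionic projective subspace is a union of leaves of the foliation given by Theorem A.

**Corollary C.** *Let $n\ge2$, and consider connected isoparametric submanifolds $M\subset\mathbb HP^n$ of positive dimension and codimension $q\ge1$.*

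1. *The sections of $M$ are totally real, $q\le n$, and the preimage of $M$ under the Hopf map is isoparametric in $S^{4n+3}$.*
2. *These submanifolds are exactly the connected open parts of the regular leaves of the nontrivial polar foliations classified in [DG, DK].*
3. *If $M$ is irreducible and $q\ge2$, it is an open part of a Hopf projection of a principal orbit of the isotropy representation of a symmetric space of rank $q+1$. This space is one of*
$$SU_{2a+b}/S(U_{2a}\times U_b),\qquad SO_{4a+b}/SO_{4a}\times SO_b,\qquad Sp_{a+b}/Sp_a\times Sp_b,$$
*or is of type* E II, E VI, E VIII, E IX *or* F I.
4. *All $M$ with $q=1$ are open parts of principal orbits of polar actions if and only if $n$ is even. The same holds for all irreducible $M$ if and only if $n+1$ is prime.*

**Corollary D.** *Every connected isoparametric submanifold of $\mathbb OP^2$ of positive dimension and codimension is congruent to an open part of a regular leaf of one of the eight foliations in [DMR, Table 1]. In particular, every connected isoparametric hypersurface is an open part of a geodesic sphere or of a tube around a totally geodesic $\mathbb HP^2$.*

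### Method and credits

We continue one section to a complete symmetric space and show that the focal set in it is the mirror arrangement of a reflection group. This produces Laplace eigenfunctions near $M$ that are constant on the parallel submanifolds. The key step (Proposition 10) bounds all their derivatives along Killing fields by the powers of one finite-dimensional operator. The bounds force the eigenfunctions to extend to all of $N$.

Several ingredients come from earlier work. Reflection groups on sections are used for global foliations in [Ly]. Step 1 of Section 3 is Wiesendorf's argument. Lemma 7 is the triangularity familiar from the work of Dunkl and of Heckman and Opdam. The recursion in Proposition 10 is that of the iterated gradients of Bakry and Émery. For the relation between global foliations and algebras of eigenfunctions, see [HLO, LMR].

### Conventions and two quoted theorems

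Throughout, $N$ is a simply connected symmetric space of compact type. We write $R_\xi=R(\cdot,\xi)\xi\ge0$ for the Jacobi operator and $A_\xi$ for the shape operator. At a point $p$ we use the Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$ with $\mathfrak p=T_pN$. The conditions $R_\xi u=0$, $R(\xi,u)=0$ and $[\xi,u]=0$ are equivalent. We will use the following fact.

**(S)** *If a subspace $V\subset\mathfrak p$ satisfies $[V,V^\perp]=0$, then $V$ is the tangent space of a product of irreducible factors of $N$.*

Indeed, by the Jacobi identity $[V,V]$ annihilates $V^\perp$ and $[V^\perp,V^\perp]$ annihilates $V$. So the holonomy algebra $\mathfrak k=[\mathfrak p,\mathfrak p]$ preserves $V$.

**Wilking's theorem** [Wil, Corollary 10]. *Along a complete geodesic in a nonnegatively curved manifold of dimension $r$, consider an $(r-1)$-dimensional space of normal Jacobi fields on which $\langle Y',Z\rangle=\langle Y,Z'\rangle$. This space is spanned by its parallel fields together with its fields that vanish somewhere.*

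**Alexandrino's theorem** [Al1]. *Let $\Phi=(h_1,\dots,h_q)$ be an analytic map from a complete connected analytic Riemannian manifold to $\mathbb R^q$, with a nonempty regular level set. Suppose that near each regular level set the $\langle\nabla h_i,\nabla h_j\rangle$ are smooth functions of $\Phi$, and the $[\nabla h_i,\nabla h_j]$ are linear combinations of the $\nabla h_k$ whose coefficients are smooth functions of $\Phi$. Then the components of the regular level sets are regular leaves of a polar foliation.*

## 2. The focal set in a section

In Sections 2 and 3, $M\subset N$ has positive dimension, codimension $q\ge1$, flat normal bundle and sections. Nothing is assumed about mean curvature.

Let $M_0$ be a small open ball in $M$. By [HLO, Propositions 2.2 and 2.3], the sections and the parallel submanifolds identify a neighbourhood $U$ of $M_0$ with a product $M_0\times B$. The two factors are orthogonal, and the projection $\sigma\colon U\to B$ is a Riemannian submersion.

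Let $\Sigma$ be the universal cover of one complete section. It is a simply connected symmetric space of nonnegative curvature. We regard $B$ as a ball about a point $o\in\Sigma$, with $M_0=\sigma^{-1}(o)$. By Cartan's theorem, each inclusion $\{p\}\times B\to N$ extends to a totally geodesic isometric immersion $E_p\colon\Sigma\to N$. It satisfies
$$E_p(\exp_o\xi)=\exp_p\xi(p),$$
where $p\mapsto\xi(p)=dE_p\xi$ is a parallel normal field.

The map $E(p,x)=E_p(x)$ is smooth on $M_0\times\Sigma$, because the 1-jet of $E_p$ at $x$ is obtained by parallel transport along a geodesic. When $p$ is fixed, we identify vectors tangent to $\Sigma$ with their images under $dE_p$.

For $v\in T_pM$ put $Y_v(x)=dE_{(p,x)}(v,0)$. This is a Jacobi field along every geodesic of $\Sigma$. Hence, in radially parallel frames about any $x\in\Sigma$,
$$Y_v(\exp_x\xi)=\cos\sqrt{R_\xi}\;Y_v(x)+\frac{\sin\sqrt{R_\xi}}{\sqrt{R_\xi}}\,\nabla_\xi Y_v. \tag{1}$$
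In particular $Y_v$ is analytic on $\Sigma$. For $\xi\in T_o\Sigma$, the operator $R_\xi$ preserves $\nu_pM$ and $T_pM$, and
$$Y_v(\exp_ot\xi)=J_\xi(t)v,\qquad J_\xi(t)=\cos(t\sqrt{R_\xi})-\frac{\sin(t\sqrt{R_\xi})}{\sqrt{R_\xi}}A_\xi\in\operatorname{End}(T_pM). \tag{2}$$
So $Y_v$ is everywhere normal to the section.

Extend $v,w$ to commuting fields on $M_0$. For $\xi$ tangent to $\Sigma$ we get $\langle\nabla_\xi Y_v,Y_w\rangle=-\langle dE(\xi),\nabla_vY_w\rangle$, which is symmetric in $v$ and $w$. Thus
$$\langle\nabla_\xi Y_v,Y_w\rangle=\langle Y_v,\nabla_\xi Y_w\rangle. \tag{3}$$

Let $D_p(x)$ be the Jacobian determinant of $E$ at $(p,x)$, with orientations chosen so that $D_p(o)=1$. It is analytic in $x$, and $D_p(\exp_ot\xi)=\det J_\xi(t)$.

**Lemma 1.** *The function $\det J_\xi(t)$ is entire of exponential type, and all its zeros are real. If $R_\xi|_{T_pM}\ne0$, it has a positive zero.*

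*Proof.* The first claim is clear from (2). Write $J_\xi=s(t)(c(t)-A_\xi)$, where
$$s(t)=\frac{\sin(t\sqrt{R_\xi})}{\sqrt{R_\xi}},\qquad c(t)=\sqrt{R_\xi}\cot(t\sqrt{R_\xi}).$$
On $\ker R_\xi$ these are $t$ and $1/t$. For nonreal $t$, the operator $s(t)$ is invertible and $c(t)$ has definite imaginary part. Since $A_\xi$ is real symmetric, $c(t)-A_\xi$ is invertible.

Suppose the largest eigenvalue $\mu$ of $R_\xi|_{T_pM}$ is positive. As $t$ runs through $(0,\pi/\sqrt\mu)$, the least eigenvalue of $c(t)-A_\xi$ goes from $+\infty$ to $-\infty$. So it vanishes somewhere. ∎

**Lemma 2.** *Let $D_p(x)=0$, and let $\xi_0\in T_x\Sigma$ be the final velocity of a geodesic from $o$ to $x$. Put $K_x=\{v\in T_pM:Y_v(x)=0\}$. There are a basis $v_1,\dots,v_m$ of $K_x$, orthonormal vectors $e_i$, and linear forms $\alpha_i$ on $T_x\Sigma$ with $\alpha_i(\xi_0)=1$, such that*
$$\nabla_\xi Y_{v_i}=\alpha_i(\xi)e_i\qquad(\xi\in T_x\Sigma).$$
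*Each $H_i=\exp_x(\ker\alpha_i)$ is a totally geodesic hypersurface on which $Y_{v_i}$ vanishes. Moreover,*
$$D_p(\exp_x\xi)=a(\xi)\,\alpha_1(\xi)\cdots\alpha_m(\xi), \tag{4}$$
*where $a$ is analytic and $a(0)\ne0$.*

*Proof.* Let $V_x$ be the orthogonal complement of $\{Y_w(x):w\in T_pM\}$ in the normal space of the section. It has dimension $m=\dim K_x$. By (3), $B_\xi v=\nabla_\xi Y_v$ defines linear maps $B_\xi\colon K_x\to V_x$. The map $B_{\xi_0}$ is bijective, because a Jacobi field with zero value and derivative at $x$ also vanishes at $o$.

Differentiating (3) at $x$ in a direction $\eta$ gives
$$\langle B_\xi v,B_\eta w\rangle=\langle B_\eta v,B_\xi w\rangle\qquad(v,w\in K_x).$$
Put $T_\xi=B_\xi B_{\xi_0}^{-1}$. Taking $\eta=\xi_0$ shows that each $T_\xi$ is symmetric. The general identity then shows that the $T_\xi$ commute. Take a common orthonormal eigenbasis $e_i$, with eigenvalues $\alpha_i(\xi)$, and set $v_i=B_{\xi_0}^{-1}e_i$.

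By (1),
$$Y_{v_i}(\exp_x\xi)=\alpha_i(\xi)\frac{\sin\sqrt{R_\xi}}{\sqrt{R_\xi}}e_i.$$
Completing the $v_i$ to a basis of $T_pM$ and taking the determinant gives (4).

The same formula shows that, near $x$, the zero set of $Y_{v_i}$ is the hypersurface $\alpha_i=0$ in normal coordinates. Along a geodesic tangent to this hypersurface, $Y_{v_i}$ has zero initial value and derivative, so it vanishes identically. Hence the hypersurface is totally geodesic near $x$. Therefore $\ker\alpha_i$ is a Lie triple system and $H_i$ is totally geodesic. ∎

We recall the form of a complete connected totally geodesic hypersurface $H\subset\Sigma$. The reflection in $T_xH$ preserves the curvature tensor, so it extends to an isometry $s_H$ of $\Sigma$. This isometry preserves the Euclidean factor. It also preserves each compact irreducible factor, since it fixes a nonzero vector tangent to that factor. So the normal of $H$ is tangent to a single factor, and we say that $H$ *belongs* to that factor.

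A simply connected irreducible compact symmetric space with a totally geodesic hypersurface is a round sphere [CN]. Thus $H$ is the product of the other factors with either an affine hyperplane of the Euclidean factor or a great hypersphere of a round factor $S^k$, $k\ge2$.

Call $H$ a *wall* for $p$ if $D_p|_H=0$. By Lemma 2, the walls form a locally finite family whose union is $D_p^{-1}(0)$. No wall contains $o$. The number of factors in (4) that define a given wall $H$ is locally constant along $H$, hence constant. We call it the *multiplicity* $m_H\ge1$.

**Lemma 3.** *Let $S$ be a compact irreducible factor of $\Sigma$ to which no wall for $p$ belongs. Then $dE_p(T_oS)$ is the tangent space of a factor of $N$.*

*Proof.* A geodesic from $o$ in a direction $\xi\in T_oS$ meets no wall. By Lemma 1, $R_\xi$ vanishes on $T_pM$. It also vanishes on the tangent spaces of the other factors of $\Sigma$. Now apply (S). ∎

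## 3. Proof of Theorem B

Suppose that $\Sigma$ is not flat. Let $S\subset\Sigma$ be a compact irreducible factor through $o$, and fix a unit vector $\xi\in T_oS$. Choose $p\in M_0$ at which $\dim\ker R_{\xi(p)}$ is minimal. This dimension is then constant near $p$.

Since $N$ is irreducible and $\dim M>0$, Lemma 3 shows that some wall belongs to $S$. So $S$ is a round sphere of dimension at least two. Let $\kappa$ be its curvature.

**Step 1.** *For $p'\in M_0$, $x\in S$ and $0\ne\zeta\in T_xS$, the space*
$$\mathcal Z(p',x)=\ker R_\zeta\cap\zeta^\perp\subset T_{E(p',x)}N$$
*does not depend on $\zeta$.*

We follow [Wie, Lemma 3.1 and Proposition 4.1]; see also [LR, Lemma 4.2]. By parallel transport we may assume $x=o$. The space in question is then the sum of $\nu_{p'}M\cap(T_oS)^\perp$ and $\mathcal K_\zeta=\ker R_\zeta\cap T_{p'}M$.

By (2), the $\mathcal K_\zeta$-component of $Y_v(\exp_ot\zeta)$ is that of $v-tA_\zeta v$. It is bounded, because $S$ is compact, and hence constant. Since $A_\zeta$ is symmetric, $A_\zeta\mathcal K_\zeta=0$.

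Let $\zeta,\eta\in T_oS$ be orthonormal and put $\Omega=-\kappa^{-1}R(\zeta,\eta)$. The maps $e^{t\Omega}$ preserve $R$ and $T_{p'}M$, and send $\zeta$ to $\zeta_t=\cos t\,\zeta+\sin t\,\eta$. For $u\in\mathcal K_\zeta$ we therefore have $A_{\zeta_t}e^{t\Omega}u=0$. This gives $A_\zeta u=0$ and $A_\eta u=-A_\zeta\Omega u$. The normal bundle is flat, so the Ricci equation yields
$$0=\langle R(u,\Omega u)\zeta,\eta\rangle+\langle[A_\zeta,A_\eta]u,\Omega u\rangle=-\kappa|\Omega u|^2-|A_\zeta\Omega u|^2.$$
Hence $\Omega u=0$, and $u\in\mathcal K_{\zeta_t}$ for all $t$. This proves Step 1.

Put $\gamma(t)=\exp_ot\xi$ and $\mathcal Z=\mathcal Z(p,o)$. Let $F\subset T_pM$ be the span of the spaces $K_{\gamma(t)}$, $t\in\mathbb R$.

**Step 2.** *$[\mathcal Z,F]=0$.*

Let $x=\gamma(t_0)$ be a zero of $D_p$ and put $\xi_0=\gamma'(t_0)$. Let $v=v_i$ be one of the basis vectors of Lemma 2. Since $\dim S\ge2$, there is a nonzero $\eta\in T_xS\cap\ker\alpha_i$.

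Take a curve $p(s)$ in $M_0$ with $p(0)=p$ and initial velocity $v$. Along $s\mapsto E(p(s),x)$ consider the fields $\eta(s)=dE_{p(s)}\eta$ and $\xi_0(s)=dE_{p(s)}\xi_0$. Their covariant derivatives at $s=0$ are $\nabla_\eta Y_v=0$ and $\nabla_{\xi_0}Y_v=e_i$.

The spaces $\mathcal Z(p(s),x)$ have constant dimension for small $s$. So any $u\in\mathcal Z(p,x)$ extends to a smooth section $u(s)$ of them. By Step 1,
$$R(u(s),\eta(s))=0,\qquad\langle u(s),\eta(s)\rangle=0,\qquad R(u(s),\xi_0(s))=0.$$
Differentiate at $s=0$, using $\nabla R=0$. The first two equations give $u'(0)\in\mathcal Z(p,x)$. The third then gives $R(u,e_i)=0$.

The vectors commuting with $\mathcal Z(p,\gamma(t))$ form a parallel family of Lie triple systems containing $\gamma'(t)$. This family is therefore invariant under $R_{\gamma'}$. At $t_0$ it contains the value $0$ and the derivative $e_i$ of the Jacobi field $Y_v$. Hence at $t=0$ it contains $v$.

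**Step 3.** *$N$ has rank one.*

The $\mathcal K_\xi$-component of each $Y_v$ is constant along $\gamma$, so $F\perp\mathcal K_\xi$. Apply Wilking's theorem to the space spanned by the $Y_v$ and by the normal Jacobi fields along $\gamma$ that are tangent to the section and vanish at $t=0$. Taking components normal to the section gives $T_pM=F\oplus\mathcal K_\xi$.

Thus $\mathcal Z^\perp=T_oS\oplus F$, and Steps 1 and 2 give $[\mathcal Z,\mathcal Z^\perp]=0$. By (S) and irreducibility, $\mathcal Z=0$. So $\ker R_\xi=\mathbb R\xi$. Every vector is tangent to a maximal flat, so $N$ has rank one. This proves part 1, and it also shows that $F=T_pM$.

**Step 4.** *Projective spaces.*

Let $N$ be as in part 2, with curvature in $[1,4]$. Then $\Sigma$ has positive curvature, so the above applies with $S=\Sigma$. The eigenvalues of $R_\xi$ on $\xi^\perp$ are $1$ and $4$, and both occur. Hence $\kappa\in\{1,4\}$.

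Suppose $\kappa=4$, and let $v=v_i$ be as in Step 2. The field $Y_v$ vanishes on a great hypersphere through $\gamma(t_0)$. So it also vanishes at the antipodal point $\gamma(t_0+\pi/2)$. Its component in the eigenspace of eigenvalue $1$ has the form $\cos t\,w_1+\sin t\,w_2$, and must therefore be zero.

These vectors $v$ span $F=T_pM$. Hence $R_\xi=4$ on all of $\xi^\perp$, a contradiction. So $\kappa=1$. The planes of curvature $1$ are the totally real ones, and the complete section is an $\mathbb RP^q$ by [Wo]. ∎

## 4. The reflection group and the volume density

From now on $M$ is isoparametric and $N$ may be reducible. By [HLO, Corollary 2.6], the projections from $M_0$ to nearby parallel submanifolds preserve volume up to constant factors. This says that $D_p$ is independent of $p$ near $o$. By analyticity, $D=D_p$ is independent of $p$ on all of $\Sigma$. So are the walls and their multiplicities.

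**Proposition 4.** *For each wall $H$ we have $D\circ s_H=(-1)^{m_H}D$.*

*Proof.* Put $m=m_H$ and let $\mathbf n$ be a unit normal field of $H$. Fix $p_0\in M_0$ and a point $x\in H$ on no other wall.

For $y\in H$ near $x$, the differential of $\varphi=E|_{M_0\times H}$ at $(p,y)$ has kernel $K_y\times0$. By (4) this kernel has dimension $m$. So, near $(p_0,x)$, the map $\varphi$ is a submersion onto a submanifold $Q\subset N$ of codimension $m+1$.

The vector $\psi(p,y)=dE_p(\mathbf n_y)$ is a unit normal of $Q$. For $0\ne v\in K_y$, its covariant derivative in the direction $(v,0)$ is $\nabla_{\mathbf n}Y_v$. This is nonzero by Lemma 2, because every $\alpha_i$ at $y$ is a nonzero multiple of $\langle\mathbf n,\cdot\rangle$. By counting dimensions, $\psi$ is a local diffeomorphism into the unit normal bundle of $Q$.

Let $\Theta$ be the Jacobian of the normal exponential map $\nu Q\to N$, equal to $1$ on the zero section. By the Jacobi equation, $\Theta$ is analytic on each fibre. Taking Jacobians in the identity $E(p,\exp_yt\mathbf n_y)=\exp(t\psi(p,y))$ gives
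$$D(\exp_yt\mathbf n_y)\,j(t)=c(p,y)\,t^m\,\Theta(t\psi(p,y)). \tag{5}$$
Here $c\ne0$ is, up to sign, the Jacobian of $\psi$. The function $j(t)$ is $1$ if $H$ belongs to the Euclidean factor, and $\cos^{k-1}(\sqrt\kappa\,t)$ if it belongs to a sphere $S^k$ of curvature $\kappa$. Dividing by $t^m$ and letting $t\to0$ shows that $c$ does not depend on $p$.

The local fibre of $\varphi$ through $(p_0,x)$ lies in $M_0\times\{x\}$. Its image under $\psi$ is open in the unit normal sphere $S^m$ of $Q$ at $E(p_0,x)$. By (5), the function $w\mapsto\Theta(tw)$ is constant on this open set. It is analytic and $S^m$ is connected, so it is constant on $S^m$. In particular $\Theta(-tw)=\Theta(tw)$.

Since $j$ is even, (5) gives $D(\exp_x(-t\mathbf n))=(-1)^mD(\exp_xt\mathbf n)$ for small $t$. This holds for all $x$ in an open subset of $H$, and the proposition follows by analyticity. ∎

For the rest of this section and in Section 5 we make the following assumption. It is removed in Section 6.

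$(*)$ *Every compact irreducible factor of $\Sigma$ has a wall belonging to it.*

Then $\Sigma=\mathbb R^d\times S_1\times\dots\times S_l$, where the $S_i$ are round spheres. The reflections in the walls generate a group $W=W_0\times W_1\times\dots\times W_l$. By Proposition 4, $W$ preserves $|D|$ and permutes the walls, preserving multiplicities.

We use the standard theory of groups generated by the reflections in a locally finite invariant family of hyperplanes [AB, Chapters 1 and 10], [Bo, Chapters V and VI]. For $i\ge1$, $W_i$ is a nontrivial finite linear reflection group. The group $W_0$ is discrete. The point $o$ lies on no wall, so its stabilizer in $W$ is trivial.

**Lemma 5.** *If $d>0$, then $W_0$ is the affine Weyl group of a reduced root system of rank $d$.*

*Proof.* Let $\xi\in T_o\Sigma$ be nonzero and tangent to $\mathbb R^d$. Then $R_\xi$ vanishes on $\nu_pM$. Since $N$ has positive Ricci curvature, $R_\xi|_{T_pM}\neq0$. By Lemma 1, the ray in direction $\xi$ meets a wall, which must belong to $\mathbb R^d$.

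So the chamber of $W_0$ containing $o$ is an open convex set that contains no ray from $o$. It is therefore bounded. A discrete Euclidean reflection group with bounded chambers is an affine Weyl group [Bo, VI, §2.5]. ∎

To each wall $H$ we attach a function $\ell_H$ on $\Sigma$, defined up to sign.

- If $H$ belongs to a sphere, $\ell_H$ is the restriction of the unit linear form defining $H$.
- If $H$ belongs to $\mathbb R^d$, the walls parallel to $H$ are equally spaced, with some spacing $\delta$. We put $\ell_H=\sin\theta_H$, where $\theta_H$ is $\pi/(2\delta)$ times the signed distance to $H$.

In the second case, translation by $2\delta$ perpendicular to $H$ lies in $W_0$. So all walls on which $\ell_H$ vanishes have multiplicity $m_H$.

Up to sign we obtain finitely many functions $\ell_1,\dots,\ell_r$, with multiplicities $m_1,\dots,m_r$. On each wall exactly one of them vanishes identically, and it does so to first order. The group $W$ permutes them up to sign, preserving multiplicities.

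**Proposition 6.** *$D$ is a constant multiple of $P=\prod_j\ell_j^{m_j}$.*

*Proof.* By (4), $D/P$ is analytic and nowhere zero on $\Sigma$. Its absolute value is $W$-invariant and $\Sigma/W$ is compact, so it is bounded.

Let $\gamma$ be a geodesic from $o$. Each $\ell_j\circ\gamma$ has the form $c\sin(at+b)$ with real constants and is nonzero at $t=0$. Together with Lemma 1, this shows that $P\circ\gamma$ and $D\circ\gamma$ are entire of exponential type and have only real zeros. They have the same real zeros, with the same multiplicities.

By Hadamard's factorization theorem, their quotient is the exponential of an affine function of $t$. It is real and bounded on $\mathbb R$, so it is constant. Geodesics from $o$ cover $\Sigma$, which proves the claim. ∎

## 5. Extension of eigenfunctions

Off the walls, define
$$\mathcal Lf=|D|^{-1}\operatorname{div}(|D|\nabla f)=\Delta_\Sigma f+\sum_jm_j\frac{\langle\nabla\ell_j,\nabla f\rangle}{\ell_j}.$$
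The volume element of $U=M_0\times B$ is $D\,d\mathrm{vol}_{M_0}\,d\mathrm{vol}_B$, and $D$ does not depend on $p$. Hence
$$\Delta_N(f\circ\sigma)=(\mathcal Lf)\circ\sigma\quad\text{on }U. \tag{6}$$

Let $\Lambda$ be the translation lattice of $W_0$. For $c\ge0$, let $\mathcal A_c$ be the real span of the products $f_0f_1\cdots f_l$, where

- $f_0$ is a real $W_0$-invariant trigonometric polynomial on $\mathbb R^d/\Lambda$ whose frequencies have norm at most $c$;
- for $i\ge1$, $f_i$ is the restriction to $S_i$ of a real $W_i$-invariant polynomial of degree at most $c$.

Each $\mathcal A_c$ is finite-dimensional, and $\mathcal A=\bigcup_c\mathcal A_c$ is an algebra.

**Lemma 7.** *The operator $\mathcal L$ preserves each $\mathcal A_c$ and is diagonalizable on it over $\mathbb R$. If $f,h\in\mathcal A$, then $\langle\nabla f,\nabla h\rangle\in\mathcal A$.*

*Proof.* The operator $\mathcal L$ commutes with $W$ and is a sum of operators on the separate factors. The Laplacian does not increase degrees or frequencies. So it suffices to check the same for each term $\langle\nabla\ell,\nabla f\rangle/\ell$.

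On a sphere of curvature $\kappa$, let $\ell=\langle\mathbf n,\cdot\rangle$ and let $f$ be an invariant polynomial. The term equals
$$\frac{\partial_{\mathbf n}f}{\ell}-\kappa\sum_ax_a\partial_af.$$
Since $f$ is invariant under the reflection in $\ker\ell$, the polynomial $\partial_{\mathbf n}f$ is divisible by $\ell$. So the term is a polynomial of no larger degree.

On $\mathbb R^d$, let $\ell=\sin\theta$. The term is a constant multiple of $\cot\theta\,\partial_\theta f$. An invariant $f$ is even and $\pi$-periodic in $\theta$. It is thus a combination of functions $\cos(2a\theta)\chi$, with $a\ge0$ an integer and $\chi$ an exponential in the variables along the wall. The function $\cot\theta\sin(2a\theta)$ is a combination of the $\cos(2b\theta)$ with $0\le b\le a$. So the norms of the frequencies do not increase.

Thus $\mathcal L\mathcal A_c\subset\mathcal A_c$. The weight $|D|$ is Lipschitz on the compact manifold $\Sigma/\Lambda$. Integration by parts shows that $\mathcal L$ is symmetric for the inner product $\int fh\,|D|$, so it is diagonalizable. Finally,
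$$2\langle\nabla f,\nabla h\rangle=\mathcal L(fh)-f\mathcal Lh-h\mathcal Lf. \qquad ∎$$

**Lemma 8.** *The unital algebra $\mathcal A$ is generated by $q=\dim\Sigma$ elements, whose differentials at $o$ are linearly independent.*

*Proof.* The complex $W_0$-invariant trigonometric polynomials are generated by the $d$ orbit sums of the fundamental weights [Bo, VI, §3.4]. Complex conjugation permutes these sums. Replacing each conjugate pair by its real and imaginary parts gives $d$ real generators.

For $S_i=S^k$, Chevalley's theorem gives $k+1$ homogeneous generators of the invariant polynomials. Since $W_i$ is nontrivial, $|x|^2$ is not a polynomial in the invariant linear forms. So it may be taken as one of the generators, and the other $k$ generate the restrictions to $S^k$. In total we have $q$ generators.

The finite group $W/\Lambda$ acts on $\Sigma/\Lambda$ with trivial stabilizer at $o$. Hence every covector at $o$ is the differential of a smooth invariant function. By polynomial approximation and averaging, $\mathcal A$ is $C^1$-dense in the smooth invariant functions. So the differentials of the $q$ generators span $T_o^*\Sigma$. ∎

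Give $\mathfrak g$ the invariant inner product that induces the metric of $N$. Let $X_1,\dots,X_b$ be an orthonormal basis, viewed as Killing fields. They commute with $\Delta_N$, and $|\nabla u|^2=\sum_a(X_au)^2$ for every function $u$. For a word $I=(a_1,\dots,a_k)$ write $|I|=k$ and $X_I=X_{a_1}\cdots X_{a_k}$.

**Lemma 9.** *Let $u$ be smooth on a connected open subset of $N$. Suppose that for some constant $C$ we have $|X_Iu|\le C^{|I|+1}$ there, for all $I$. Then $u$ extends to an analytic function on $N$.*

*Proof.* For $\xi\in T_zN$, the field $X_\xi=\sum_a\langle X_a(z),\xi\rangle X_a$ is the infinitesimal transvection in direction $\xi$. Its integral curve through $z$ is $\exp_zt\xi$. By Taylor's theorem and the assumed bounds, for small $\xi$ we have
$$u(\exp_z\xi)=\sum_{k\ge0}\frac{(X_\xi^ku)(z)}{k!}. \tag{7}$$
The $k$-th term is a homogeneous polynomial of degree $k$ in $\xi$. It is bounded by $C(C\sqrt b\,|\xi|)^k/k!$, also for complex $\xi$. So $u$ is analytic.

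Call an analytic germ $u$ at $z$ *tame* if $|X_Iu(z)|\le C^{|I|+1}$ for some $C$ and all $I$. For a tame germ, the series (7) is an entire function of $\xi$. It defines an analytic extension $\tilde u$ to the ball $B(z,\rho)$, where $\rho$ is the injectivity radius of $N$.

Apply (7) to the tame germ $X_Iu$, whose extension is $X_I\tilde u$ by the identity principle. This gives
$$|X_I\tilde u|\le C^{|I|+1}e^{C\sqrt b\,\rho}\quad\text{on }B(z,\rho).$$
So all germs of $\tilde u$ are tame. The radius $\rho$ does not depend on the germ, so a tame germ can be continued along every path. Since $N$ is simply connected, the monodromy theorem gives a global extension. ∎

**Proposition 10.** *For each $f\in\mathcal A$, the function $f\circ\sigma$ extends from $U$ to an analytic function on $N$.*

*Proof.* By Lemma 7 we may assume $\mathcal Lf=-\lambda f$. Put $u=f\circ\sigma$. By (6), $\Delta_Nu=-\lambda u$, and hence $\Delta_NX_Iu=-\lambda X_Iu$ for all $I$. On $U$ define
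$$G_k=\sum_{|I|=k}(X_Iu)^2.$$
Sum the identity $\frac12\Delta_N(w^2)=w\Delta_Nw+\sum_a(X_aw)^2$ over $w=X_Iu$ with $|I|=k$. The result is
$$G_{k+1}=\big(\tfrac12\Delta_N+\lambda\big)G_k.$$
Since $G_0=f^2\circ\sigma$, formula (6) gives
$$G_k=\Big(\big(\tfrac12\mathcal L+\lambda\big)^kf^2\Big)\circ\sigma.$$

Choose $c$ with $f^2\in\mathcal A_c$. By Lemma 7, $\frac12\mathcal L+\lambda$ is an endomorphism of the finite-dimensional space $\mathcal A_c$. It is therefore bounded for the supremum norm. Hence there is $C\ge1$ with $G_k\le C^{k+1}$ on $U$ for all $k$. In particular $|X_Iu|\le C^{|I|+1}$, and Lemma 9 applies. ∎

## 6. Proof of Theorem A and the corollaries

**Local existence.** We first show that a small ball $M_0$ about any point of $M$ is open in a compact, connected, embedded analytic submanifold $L$ that is a regular leaf of a polar foliation. This is trivial if $M$ has dimension or codimension zero. We argue by induction on $\dim N$.

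Suppose that $(*)$ fails for a factor $S$ of $\Sigma$. By Lemma 3, $dE_p(T_oS)$ is the tangent space of a factor of $N$ for each $p\in M_0$. There are finitely many factors, so by continuity it is always the same one, say $N''$. Write $N=N'\times N''$. Then $M_0$ lies in a slice $N'\times\{z\}$ and is isoparametric there. Take the foliation of $N'$ given by induction, and form its product with the foliation of $N''$ by points.

Now suppose that $(*)$ holds. Let $f_1,\dots,f_q$ be the generators from Lemma 8. Let $h_i$ be the analytic extension of $f_i\circ\sigma$ given by Proposition 10, and put $\Phi=(h_1,\dots,h_q)$.

On $U$, the fields $\nabla h_i$ are the horizontal lifts of the $\nabla f_i$, and the horizontal distribution is integrable of rank $q$. By Lemmas 7 and 8, there are polynomials $\beta_{ij}$ such that on $U$
$$\langle\nabla h_i,\nabla h_j\rangle=\beta_{ij}(\Phi),\qquad[\nabla h_i,\nabla h_j]\wedge\nabla h_1\wedge\dots\wedge\nabla h_q=0. \tag{8}$$
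By analyticity, (8) holds on all of $N$.

Thus a point is regular for $\Phi$ exactly when $\det\beta(\Phi)\ne0$ there. This condition depends only on the value of $\Phi$. By Lemma 8, the constant value of $\Phi$ on $M_0$ is a regular value.

On the regular set, (8) shows that $[\nabla h_i,\nabla h_j]$ is a linear combination of the $\nabla h_k$. Moreover,
$$\langle[\nabla h_i,\nabla h_j],\nabla h_k\rangle=(\nabla h_i)\big(\beta_{jk}(\Phi)\big)-(\nabla h_j)\big(\beta_{ik}(\Phi)\big),$$
which is a polynomial in $\Phi$ by the chain rule. So the coefficients of the linear combination are rational functions of $\Phi$ with denominator $\det\beta(\Phi)$.

Alexandrino's theorem now applies. The component $L$ of the level set of $\Phi$ containing $M_0$ has the required properties.

**Global existence.** Two closed connected analytic submanifolds that share a nonempty open subset coincide. So $L$ is locally independent of the chosen point of $M$. Since $M$ is connected, all of $M$ is an open part of $L$.

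**Uniqueness.** Suppose that $M$ is also an open part of a regular leaf $L'$ of a second polar foliation. The regular leaves of any polar foliation of $N$ are isoparametric [LR, Theorem 1.1]. By the existence statement, $L'$ is an open part of a compact connected analytic submanifold, which must be $L$. Leaves are complete, so $L'=L$.

A polar foliation is determined by one regular leaf: its leaves are obtained by parallel translating a normal vector along all paths in that leaf and exponentiating [Al2]. So the two foliations agree. ∎

**Proof of Corollary C.** The sections are totally real, by Theorem B for $q\ge2$ and trivially for $q=1$. Hence $q\le n$. The O'Neill tensor of the Hopf map vanishes on horizontal lifts of totally real subspaces. By [HLO, Theorem 3.4], the preimage of an isoparametric submanifold under a Riemannian submersion with minimal fibres is isoparametric whenever this tensor vanishes on the lifted sections. This proves part 1.

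Part 2 follows from Theorem A and, for the converse, from [LR, Theorem 1.1]. Part 3 is then [DG, Theorem 1.1], restricted to rank at least three.

By uniqueness in Theorem A, $M$ is an open part of a principal orbit of a polar action exactly when its foliation is homogeneous. So part 4 follows from [DG, Theorems 1.3 and 1.4], which are the corresponding statements for foliations. ∎

**Proof of Corollary D.** By [DMR, Main Theorem], the nontrivial polar foliations of $\mathbb OP^2$ are, up to congruence, the eight listed there. The two of codimension one are given by the distance from a point and from $\mathbb HP^2$. Now apply Theorem A. ∎
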